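\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\U{\mathcal U}
\def\I{\mathcal I}
\def\N{\mathcal N}
\def\cC{\mathcal C}
\def\cA{\mathcal A}
\def\rH{{\rm H}}
\def\rC{{\rm C}}
\def\ol{{\rm ol}}

\begin{document}

\title{The many-channel limit of controlled infinite-dimensional piecewise deterministic Markov processes and the value of feedback in Optogenetics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimal control by light of a Hodgkin-Huxley axon with $N$ stochastic ion channels, as $N\to\infty$. We prove that the optimal cost converges to that of the deterministic cable equation, and we determine how much can be gained by observing the neuron. The gain is at most of order $N^{-1/2}$. This order is attained for some reference signals, which we characterize. For almost every reference signal, the light computed from the deterministic equation and applied without any measurement is optimal up to $O(1/N)$, even among strategies that observe every channel. The cost is linear in the light, and nothing is assumed on the structure of the optimal control or on the smoothness of the value function. The same method shows that, for any smooth control-affine system with small noise and almost every price of the control, the error on the optimal cost is at most linear in the variance of the noise.
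\end{abstract}

\section*{Introduction}

A neuron that expresses Channelrhodopsin-2 (ChR2) can be excited by a beam of light \cite{Boyden}. This is the principle of Optogenetics. In the model of Nikolic et al.\ \cite{Nikolic}, a ChR2 channel has two open states $o_1,o_2$ and two closed states $c_1,c_2$. The transitions $c_1\to o_1$ and $c_2\to o_2$ have rates $\varepsilon_1u$ and $\varepsilon_2u$, where $u$ is the light intensity. The transitions $o_1\to c_1$, $o_1\leftrightarrow o_2$, $o_2\to c_2$ and $c_2\to c_1$ have constant positive rates. Renault, Thieullen and Tr\'elat \cite{RTT} placed such channels on a stochastic Hodgkin-Huxley axon. They obtained a controlled \textit{Piecewise Deterministic Markov Process} (PDMP) in infinite dimension and proved that, for a fixed number of channels, some strategy tracks a reference signal at minimal cost.

That strategy reads the state of every channel, which no experiment can do. What can be done is to compute the light from the deterministic Hodgkin-Huxley equations and to apply it without measuring anything. Our aim is to find how much is lost in this way when the channels are numerous. We work with the model of \cite{RTT}, without mollifying the channels.

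Let $I=(0,1)$. The finite set $D$ of channel states is the disjoint union of $D_\rH$, the states of the $Na^+$ and $K^+$ channels, and $D_\rC$, the states of ChR2. Distributions on $D$ are row vectors, with canonical basis $(e_a)$, and functions on $D$ are column vectors. At potential $v$, a site in state $a$ carries the current $\I_a(v)=g_a(E_a-v)+g_L(E_L-v)$, the last term being the leak. We fix $T,\nu,\kappa,\bar u>0$.

\begin{definition}\label{model}\textbf{Stochastic and deterministic Hodgkin-Huxley-ChR2 models.}
In both models the potential solves
\begin{equation}\label{cable}
\partial_tv=\nu\Delta v+m\,\I(v),\qquad v(t,0)=v(t,1)=0,\qquad v(0,\cdot)=v_0 .
\end{equation}
\begin{itemize}
\item In the $N^{\rm th}$ stochastic model, $m_t=\frac1N\sum_{i=1}^{N-1}e_{d_t(i)}\delta_{i/N}$. The state $d_t(i)$ jumps from $a$ to $b$ with intensity $A_{ab}(v(t,i/N))+u_tB_{ab}$, and no two channels jump together. A \emph{strategy} is a filtered probability space that carries such a process, together with a predictable control $u$ with values in $[0,\bar u]$.
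\item In the deterministic model, $\partial_tm=m(A(v)+uB)$ and $m(0,\cdot)=m_0$. The control belongs to the set $\U$ of measurable functions $[0,T]\to[0,\bar u]$, and the solution is written $(v^u,m^u)$.
\end{itemize}
\end{definition}

Given a \textit{reference signal} $R\in\mathcal R:=L^2(0,T;H^1_0(I))$, the cost of a trajectory is
\[
\cC=\int_0^T\Big(\kappa\|v_t-R_t\|_{L^2(I)}^2+u_t\Big)dt ,
\]
as for the time-dependent signals of \cite[Section 4.1]{RTT}. We write $J(u)$ for this cost in the deterministic model and $J_N(u)=\E\,\cC$ in the stochastic one. There are three optimal values:
\[
V=\min_{u\in\U}J(u),\qquad V_N^\ol=\inf_{u\in\U}J_N(u),\qquad V_N=\inf_{\text{all strategies}}J_N(u).
\]
The difference $V_N^\ol-V_N\geq0$ is the \textit{value of feedback}. The optimal cost over the piecewise open-loop strategies of \cite{RTT} lies between $V_N$ and $V_N^\ol$. So does the optimal cost under any partial or noisy observation of the neuron. Our main result is the following.

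\begin{theorem}\label{main}
Assume (H($Q$)), (H($0$)) and (H($g$)) of Section \ref{hyp}.

\noindent a) For every $R\in\mathcal R$ there is $C$ such that, for all $N$,
\[
|V_N^\ol-V|\leq \frac CN,\qquad V-\frac C{\sqrt N}\leq V_N\leq V+\frac CN .
\]

\noindent b) There is $\psi\in C_c^\infty(I)$ with the following property. Let $R\in\mathcal R$, $\sigma>0$, and let $\beta$ be a real Brownian motion. For almost every path of $\beta$, the deterministic problem with signal $R(t,x)+\sigma\beta(t)\psi(x)$ has a unique optimal control $u^*$, and there is $C$ such that, for all $N$,
\[
|V_N-V|\leq\frac CN,\qquad J_N(u^*)\leq V_N+\frac CN .
\]

\noindent c) Assume also (H($M$)). Then both exponents are optimal. There is a signal in $C([0,T];H^1_0(I))$ for which $V_N^\ol-V_N\geq c/\sqrt N$, and a nonempty open subset of $\mathcal R$ on which $V_N-V\geq c/N$, for some $c>0$ and all large $N$.
\end{theorem}

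Part b) says that the rate $1/N$ holds on a prevalent subset of $\mathcal R$, and of $C([0,T];H^1_0(I))$. Prevalence is the usual meaning of ``almost every'' in infinite dimension \cite{HSY}. Theorem \ref{dichotomy} below identifies the signals for which feedback is worth $N^{-1/2}$. They are exactly those for which two optimal deterministic controls coincide for some time and then separate, with costs that respond differently to the noise accumulated in the meantime. The controller can then wait, observe, and take the cheaper branch.

Without control, the convergence of the stochastic axon to the Hodgkin-Huxley equations was proved by Austin \cite{Austin}, and extended by Riedler, Thieullen and Wainrib \cite{RTW}. For fixed $N$, Bandini and Thieullen \cite{BT} characterized the value function of the mollified problem through a Hamilton-Jacobi-Bellman equation. Open-loop and closed-loop stimulations of an integrate-and-fire neuron are computed in \cite{IDL}. We know of no earlier result on the limit $N\to\infty$ for the controlled axon.

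Related limits have been studied for exchangeable particles. For finitely many states, convergence with error bounds is due to Gast, Gaujal and Le Boudec \cite{GGL}, and the rate $N^{-1/2}$ in continuous time to Cecchin \cite{Cecchin}. Part a) is the analogue of these results, and is the easy part of the theorem. For diffusions with Lipschitz costs, the optimal global rates were found by Munoz \cite{Munoz}. An error linear in the variance of the noise goes back to Fleming \cite{Fleming} and to Fleming and Souganidis \cite{FS}. It was established in mean field control by Cardaliaguet, Jackson, Mimikos-Stamatopoulos and Souganidis \cite{CJMS}; see also \cite{LTY} for an almost everywhere estimate with a quadratic Hamiltonian. These first-order results use a strictly convex Hamiltonian, and hold at points where the limiting value function is regular. Here one scalar control acts on an infinite-dimensional state and the Hamiltonian is piecewise linear. Bang-bang arcs, singular arcs and chattering are not excluded.

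We therefore do not use dynamic programming. As in \cite{GGL}, we compare the PDMP with the deterministic trajectory driven by the realized control. The main estimate shows that a strategy can only profit from the noise in proportion to the change that it makes in one spatial average of the potential. It comes from two integrations by parts in the manner of Goh \cite{Goh}, in which the martingale terms vanish because the strategy does not anticipate. We then show that, for almost every signal, such a change has a quadratic deterministic cost. The balance between the two effects gives $1/N$.

\medskip
Section \ref{frame} contains the assumptions and an exact expansion of the cost. Section \ref{gauss} proves the almost sure quadratic growth. Section \ref{results} contains the main estimate and the characterization of the exceptional signals. In Section \ref{appli} we prove Theorem \ref{main} and treat general control-affine systems. Two deterministic lemmas are proved in the appendices.

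\section{Theoretical framework}\label{frame}

\subsection{Notation and assumptions}\label{hyp}

We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and inner product of $L^2(I)$, by $\|\cdot\|_1$ the norm of $H^1(I)$, and by $\|\cdot\|_{-1}$ the dual norm. We put $\langle m,\phi\rangle=\sum_a\int\phi_a\,dm_a$. Since $H^1(I)$ is an algebra embedded in $C(\bar I)$, a measure $\mu$ satisfies $\|\mu\|_{-1}\leq C|\mu|(\bar I)$ and $\|f\mu\|_{-1}\leq C\|f\|_1\|\mu\|_{-1}$. Norms of functions of time are written $|\cdot|_{L^p}$, and integrals without bounds are over $[0,T]$. Superscripts $\rH$ and $\rC$ denote restrictions to $D_\rH$ and $D_\rC$. With $k_a=g_a+g_L$ we have $\I(v)-\I(\tilde v)=-k(v-\tilde v)$. The set $\U$ carries the weak topology of $L^2(0,T)$, for which it is compact and metrizable. The positive constants $c,C$, and those implied by $O(\cdot)$, never depend on $N$, on the control or on the randomness of the channels.

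\begin{description}
\item[(H($Q$))] $A(v)$ and $B$ are generator matrices and $A$ is of class $C^2$. There is no transition between $D_\rH$ and $D_\rC$. The matrix $B$ vanishes outside $D_\rC\times D_\rC$, and $A$ is constant on $D_\rC\times D_\rC$.
\item[(H($0$))] $v_0\in H^2\cap H^1_0(I)$, and $m_0$ is a probability vector that does not depend on $x$. The initial value $m_0^N$ of the $N^{\rm th}$ model is deterministic and $\|m_0^N-m_0\|_{-1}\leq C/N$.
\item[(H($g$))] $g_a,g_L\geq0$, and $E_a=E_\rC\neq0$ for all $a\in D_\rC$. Moreover $Bg\geq0$ componentwise and $m_0Bg>0$.
\item[(H($M$))] All entries of $m_0$ are positive. Each off-diagonal entry of $A$ is either identically zero or everywhere positive. The set $D_\rC$ is a connected component of the undirected graph of nonzero entries.
\end{description}

These assumptions hold for the Hodgkin-Huxley kinetics and the four-state ChR2, with suitable initial data. For instance, (H($0$)) is satisfied by a periodic arrangement of the states with frequencies $m_0$. The only nonzero entries of $Bg$ are $\varepsilon_1g_{o_1}$ and $\varepsilon_2g_{o_2}$, so (H($g$)) asks that some ChR2 be initially closed. The condition $E_\rC\ne0$ says that the reversal potential of ChR2 is not the potential imposed at the ends of the axon. Assumption (H($M$)) makes the channel noise nondegenerate. It is used only for Theorem \ref{main}c) and in Section \ref{ties}.

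\subsection{A priori estimates}

To $u\in\U$ we associate the solution $(q^u,p^u)$ of the adjoint system
\begin{equation}\label{adj}
\left\{\begin{aligned}
-\partial_tq&=\nu\Delta q-(m^uk)q+m^uA'(v^u)p+2\kappa(v^u-R),&&q(T)=0,\quad q|_{\partial I}=0,\\
-\partial_tp&=(A(v^u)+uB)p+q\,\I(v^u),&&p(T)=0,
\end{aligned}\right.
\end{equation}
and the switching function $\Phi^u=1+\langle m^u,Bp^u\rangle$. The next lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{reg}
The deterministic model and (\ref{adj}) have unique solutions. Each $m^u(t,x)$ is a probability vector, its restriction to $D_\rC$ does not depend on $x$, and $p^u$ vanishes on $\partial I$. Uniformly in $u\in\U$,
\[
v,m,\partial_tm,q,p,\partial_tp\ \text{ are bounded in }L^\infty H^2,\qquad
\partial_tv\ \text{ in }L^\infty L^2\cap L^2H^1,\qquad \partial_tq\ \text{ in }L^2H^1 .
\]
The bounds on $q,p$ and their derivatives are at most $C\|v^u-R\|_{\mathcal R}$. The map $u\mapsto(v^u,m^u,q^u,p^u)$ is continuous from $\U$ to $C([0,T];H^1)$. In particular $J$ is continuous.
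\end{lemma}

Consider now the stochastic model. For a given path of the channels, (\ref{cable}) is a linear equation with a unique variational solution. The truncation argument of Appendix \ref{appA} keeps this solution in a fixed bounded interval. The jump rates are thus bounded, and the process is built by the usual iteration (see \cite{BR} and \cite[Appendix A]{RTT}). For any strategy,
\[
M_t=m_t-m_0^N-\int_0^tm_s(A(v_s)+u_sB)\,ds
\]
is a martingale of finite variation. Its jumps have norm $O(1/N)$ and occur at rate $O(N)$. Put $\Xi=N^{-1/2}+\sup_t\|M_t\|_{-1}$. The Burkholder-Davis-Gundy inequality gives
\begin{equation}\label{mom}
\E\,\Xi^4\leq CN^{-2},\qquad \E\|M_t-M_s\|_{-1}^2\leq C|t-s|/N .
\end{equation}
Statements about $M$ and $\Xi$ below also apply to deterministic trajectories, with $M=0$ and $\Xi=0$.

\begin{lemma}\label{stab}
Let $(v,m)$ be a trajectory with control $u$ and let $u^*\in\U$. Then $\xi=v-v^{u^*}$ and $\eta=m-m^{u^*}$ satisfy
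\[
\sup_t\big(\|\xi_t\|^2+\|\eta_t\|_{-1}^2\big)+\int\big(\|\xi\|_1^2+\|\partial_t\xi\|_{H^{-1}}^2\big)dt\leq C\big(\Xi+|u-u^*|_{L^1}\big)^2 .
\]
\end{lemma}

\begin{proof}
With $v^*=v^{u^*}$ we have
\begin{equation}\label{diff}
\begin{aligned}
\partial_t\xi&=\nu\Delta\xi-(mk)\xi+\eta\,\I(v^*),\\
d\eta&=\big[\eta(A(v^*)+u^*B)+m(A(v)-A(v^*))+(u-u^*)mB\big]dt+dM .
\end{aligned}
\end{equation}
Since $mk\geq0$, the first equation gives $\|\xi_t\|^2+\int_0^t\|\xi\|_1^2\leq C\int_0^t\|\eta\|_{-1}^2$. Since $m$ has mass at most one, the second gives
\[
\|\eta_t\|_{-1}\leq C(\Xi+|u-u^*|_{L^1})+C\int_0^t(\|\eta\|_{-1}+\|\xi\|_1)\,ds .
\]
We square this inequality and apply Gronwall's lemma. The bound on $\partial_t\xi$ is then read from (\ref{diff}).
\end{proof}

\subsection{An exact expansion of the cost}

Fix $u^*\in\U$, with state $(v^*,m^*)$ and adjoint state $(q,p)$. Define
\[
\N(v,m)=-\langle m-m^*,kq(v-v^*)\rangle+\langle m,(A(v)-A(v^*))p\rangle-\langle m^*,A'(v^*)p\,(v-v^*)\rangle .
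\]

\begin{proposition}\label{expansion}
Along every trajectory $(v,m)$ with control $u$,
\begin{equation}\label{dual}
2\kappa\int(v^*-R,v-v^*)\,dt=\langle m(0)-m_0,p(0)\rangle+\int\langle dM,p\rangle+\int\big[\N(v,m)+(u-u^*)\langle m,Bp\rangle\big]dt ,
\end{equation}
\begin{equation}\label{exact}
\begin{aligned}
\cC-J(u^*)={}&\langle m(0)-m_0,p(0)\rangle+\int\langle dM,p\rangle\\
&+\int\big[\kappa\|v-v^*\|^2+\N(v,m)+(u-u^*)(1+\langle m,Bp\rangle)\big]dt ,
\end{aligned}
\end{equation}
and
\begin{equation}\label{rem}
\int|\N(v,m)|\,dt\leq C\|v^*-R\|_{\mathcal R}\big(\Xi+|u-u^*|_{L^1}\big)^2 .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{adj}) and (\ref{diff}),
\[
d\big[(q,\xi)+\langle\eta,p\rangle\big]=\big[-2\kappa(v^*-R,\xi)+\N(v,m)+(u-u^*)\langle m,Bp\rangle\big]dt+\langle dM,p\rangle .
\]
Integration gives (\ref{dual}), and (\ref{exact}) follows by expanding the square in the cost. The last two terms of $\N$ add up to
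\[
\langle m,(A(v)-A(v^*)-A'(v^*)\xi)p\rangle+\langle\eta,A'(v^*)p\,\xi\rangle .
\]
Hence $|\N|\leq C(\|p\|_1+\|q\|_1)\|\xi\|_1(\|\xi\|_1+\|\eta\|_{-1})$, and Lemmas \ref{reg} and \ref{stab} give (\ref{rem}).
\end{proof}

These identities hold path by path, so we may take for $u^*$ the realized control. This gives, for every strategy,
\begin{equation}\label{path}
\cC=J(u)+\int\langle dM,p^u\rangle+O(\Xi^2),\qquad \Big|\int\langle dM,p^u\rangle\Big|=\Big|\int\langle M,\partial_tp^u\rangle dt\Big|\leq C\,\Xi .
\end{equation}
The process $p^u$ depends on the future of $u$, so the integral in (\ref{path}) need not be centered. This is how feedback can lower the cost. For deterministic trajectories, (\ref{exact}) gives
\begin{equation}\label{first}
J(u)=J(u^*)+\int\Phi^{u^*}(u-u^*)\,dt+O(|u-u^*|_{L^1}^2).
\end{equation}

\section{Quadratic growth under Brownian perturbations}\label{gauss}

The next lemma adapts the sliding paraboloid argument of Alexandrov and Jensen (see \cite[Lemma A.3]{CIL}), with the Cameron-Martin formula in place of the area formula. It is related to the variational principle of Stegall \cite{Stegall}, used in optimal control in \cite{DW}, and to the isolation lemma of \cite{BV}. In this section $(\cdot,\cdot)$ is the inner product of $L^2(0,S;\R^n)$.

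\begin{lemma}\label{iso}
Let $\mathcal K$ be a compact metric space, $F:\mathcal K\to\R$ a lower semicontinuous function, and $u\mapsto y^u$ a weakly continuous map from $\mathcal K$ to $L^2(0,S;\R^n)$. Let $\cA$ be a bounded, symmetric, nonnegative operator on this space, and put $|z|_\cA^2=(\cA z,z)$. Assume that the functions $\cA y^u$ vanish at time $0$ and are bounded in $W^{2,\infty}$. Let $\beta$ be a standard Brownian motion in $\R^n$ and $\gamma\in(0,1]$. With probability at least $1-C\gamma$, there is $u^*\in\mathcal K$ such that
\begin{equation}\label{growth}
F(u)-(\beta,y^u)\geq F(u^*)-(\beta,y^{u^*})+\gamma|y^u-y^{u^*}|_\cA^2\qquad\text{for all }u\in\mathcal K .
\end{equation}
Consequently, almost surely, (\ref{growth}) holds for some $u^*$ and some $\gamma>0$.
\end{lemma}

\begin{proof}
By compactness, the set of paths $\beta$ for which $u^*$ exists is closed, hence measurable.

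Assume first that $\mathcal K=\{u_1,\dots,u_l\}$. Write $y_i=y^{u_i}$ and $h_i=2\gamma\cA y_i$. Let $\Omega_i$ be the set of paths for which $i$ is the first index that minimizes $F(u_i)-(\beta,y_i)-\gamma|y_i|_\cA^2$. These sets partition the Wiener space. If $\beta\in\Omega_i$ and $\beta'=\beta+h_i$, then for every $j$,
\[
F(u_j)-(\beta',y_j)-F(u_i)+(\beta',y_i)\geq\gamma|y_j|_\cA^2-\gamma|y_i|_\cA^2-2\gamma(\cA y_i,y_j-y_i)=\gamma|y_j-y_i|_\cA^2 .
\]
Thus (\ref{growth}) holds on $\Omega_i+h_i$, with $u^*=u_i$. These translates are disjoint. Indeed, if a path lies in those of indices $i$ and $j$, adding the two inequalities gives $|y_i-y_j|_\cA=0$. Then $h_i=h_j$, so $\Omega_i$ meets $\Omega_j$ and $i=j$. An integration by parts gives $|\int\dot h_i\cdot d\beta|\leq C\gamma\sup|\beta|$. By the Cameron-Martin formula,
\[
\sum_i\mathbb P(\Omega_i+h_i)=\sum_i\E\Big[\mathbf 1_{\Omega_i}e^{-\int\dot h_i\cdot d\beta-\frac12\int|\dot h_i|^2}\Big]\geq\E\big[1-C\gamma\sup|\beta|-C\gamma^2\big]\geq1-C\gamma ,
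\]
with a constant that does not depend on $l$.

In general, choose $(u_j)$ so that the points $(u_j,F(u_j))$ are dense in the graph of $F$. With probability at least $1-C\gamma$, the conclusion holds on $\{u_1,\dots,u_l\}$ for infinitely many $l$. Let $u^*$ be a limit point of the corresponding minimizers. Since $F$ is lower semicontinuous and $|\cdot|_\cA$ is weakly lower semicontinuous, (\ref{growth}) holds for every $u_j$. By density it holds for every $u$.
\end{proof}

\section{Main results}\label{results}

\subsection{Recovering the light from the potential}\label{recover}

The potentials $v^u$ vanish at $x=0$ and are uniformly Lipschitz in $x$. So there is $x_0>0$ such that $|v^u|\leq|E_\rC|/2$ on $[0,T]\times[0,x_0]$ for all $u\in\U$. We fix a nonzero $\psi\in C_c^\infty(0,x_0)$ with $E_\rC\psi\geq0$. Then
\begin{equation}\label{psi}
(E_\rC-v_t^u,\psi)\geq c\qquad\text{for all }t\text{ and }u .
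\end{equation}
Put $y^u(t)=(v^u_t-v_0,\psi)$. We have $\dot y^u=\nu(v^u,\Delta\psi)+(m^u\I(v^u),\psi)$, so by Lemma \ref{reg} the functions $y^u$ are bounded in $W^{2,\infty}(0,T)$.

Given $u,u^*\in\U$, a hat denotes a difference: $\hat v=v^u-v^{u^*}$, and likewise $\hat m$ and $\hat y$. We set
\[
w(t)=\int_0^t(u-u^*)\,ds,\qquad W(t)=\int_0^tw\,ds,\qquad\Gamma(t)=\int_0^t\hat m^\rC g^\rC ds,\qquad\varrho(x)=x(1-x).
\]
The light reaches the potential through two integrations, and the next lemma says that $\hat y$ behaves like $W$. It is proved in Appendix \ref{appB}.

\begin{lemma}\label{inv}
\noindent i) We have $\int w^2dt\leq C|W|_{L^2}$ and
\[
\int\big(\Gamma^2+\|\hat v\|^2+\|\varrho\,\partial_x\hat v\|^2+\|\hat m^\rH\|^2\big)dt\leq C|W|_{L^2}^2 .
\]
\noindent ii) There is a function $\theta\geq c$ such that $|\hat y(t)-\theta(t)W(t)|\leq C\sqrt t\,|W|_{L^2(0,t)}$ for all $t$.

\noindent iii) We have $|W|_{L^2}\leq C|\hat y|_{L^2}$. Moreover there is $t_0\in(0,T/2]$ such that $\hat y\geq cW$ on $[0,t_0]$ whenever $u\geq u^*$.
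\end{lemma}

\subsection{The comparison Theorem}

\begin{theorem}\label{comp}
Assume (H($Q$)), (H($0$)) and (H($g$)). For every $u^*\in\U$ and every strategy,
\[
\big|J_N(u)-\E J(u)\big|\leq\frac CN+\frac C{\sqrt N}\Big(\E|y^u-y^{u^*}|_{L^2}^2\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
Let $(v,m)$ be the PDMP and $(v^u,m^u)$ the deterministic trajectory driven by the realized control. Put $\xi=v-v^u$ and $\eta=m-m^u$. They obey the bounds of Lemma \ref{stab} with right-hand side $C\Xi^2$. Let $(v^*,m^*,q,p)$ correspond to $u^*$; these functions are deterministic. We write (\ref{exact}) for both trajectories and subtract. We use
\[
\langle m,(A(v)-A(v^u))p\rangle=\langle m^u,A'(v^u)p\,\xi\rangle+O\big(\|\xi\|_1^2+\|\xi\|_1\|\eta\|_{-1}\big),
\]
and $\hat m^\rC k^\rC=\dot\Gamma$, which holds because the entries of $\hat m^\rC$ sum to zero. The result is
\[
\cC-J(u)=\int\langle dM,p\rangle+\int(X_1+X_2+X_3+X_4)\,dt+O(\Xi^2),
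\]
where
\begin{align*}
X_1&=\big(\xi,\ 2\kappa\hat v-(\hat m^\rH k^\rH)q+[m^uA'(v^u)-m^*A'(v^*)]p\big),&X_3&=-\dot\Gamma\,(q,\xi),\\
X_2&=\big\langle\eta,\ (A(v^u)-A(v^*))p-kq\hat v\big\rangle,&X_4&=\dot w\,\langle\eta,Bp\rangle .
\end{align*}
The integral against $M$ is centered. By (\ref{mom}) and Lemma \ref{inv}iii), it is enough to show that $|\E\int X_j\,dt|\leq C\,\E[\Xi\,|W|_{L^2}]$ for each $j$.

\medskip\noindent\textit{The first three terms.} Since $A'$ vanishes on $D_\rC$, we have $|X_1|\leq C\|\xi\|(\|\hat v\|+\|\hat m^\rH\|)$. The functions $v^u,v^*,p,q$ are uniformly Lipschitz in $x$, and $|p|+|q|\leq C\varrho$. Therefore $|X_2|\leq C\|\eta\|_{-1}(\|\hat v\|+\|\varrho\,\partial_x\hat v\|)$. Finally $\Gamma(0)=0$ and $q(T)=0$, so
\[
\Big|\int X_3\,dt\Big|\leq\int|\Gamma|\big(\|\partial_tq\|\,\|\xi\|+C\|\partial_t\xi\|_{H^{-1}}\big)dt\leq C\,\Xi\,|\Gamma|_{L^2}.
\]
Lemma \ref{inv}i) gives the required bound in the three cases.

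\medskip\noindent\textit{The last term.} It only involves the states of $D_\rC$, to which we now restrict all vectors and matrices. There $A$ is constant, so $d\eta=\eta(A+uB)dt+dM$. Let $f$ be an adapted, bounded, Lipschitz process with $f(0)=0$. Let $\phi\in H^1(0,T;H^1)$ be deterministic with $\phi(T)=0$. The integral $\int f\langle dM,\phi\rangle$ is centered, so the product rule for $f\langle\eta,\phi\rangle$ gives
\begin{equation}\label{ibp}
\E\int\dot f\,\langle\eta,\phi\rangle\,dt=-\E\int f\,\big\langle\eta,\partial_t\phi+(A+uB)\phi\big\rangle\,dt .
\end{equation}
We apply this first with $f=w$ and $\phi=Bp$. By (\ref{adj}),
\[
\partial_t(Bp)+(A+uB)Bp=\phi_1+\dot w\,B^2p,\qquad\phi_1=(AB-BA)p-q\,B\I(v^*).
\]
The control $u^*$, which has no regularity, has cancelled from $\phi_1$. By Lemma \ref{reg}, $\phi_1$ is bounded in $H^1(0,T;H^1)$, and $\phi_1(T)=0$. We have obtained
\[
\E\int X_4\,dt=-\E\int w\,\langle\eta,\phi_1\rangle\,dt-\E\int w\dot w\,\langle\eta,B^2p\rangle\,dt .
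\]
We apply (\ref{ibp}) to the first integral with $f=W$, and to the second with $f=w^2/2$. Since $\partial_tp$ is bounded in $H^1$,
\[
\Big|\E\int X_4\,dt\Big|\leq C\,\E\Big[\Xi\Big(|W|_{L^2}+\int w^2dt\Big)\Big],
\]
and Lemma \ref{inv}i) ends the proof.
\end{proof}

\begin{proposition}\label{rate}
Assume that $J(u)\geq J(u^*)+\gamma|y^u-y^{u^*}|_{L^2}^2$ for some $u^*\in\U$, some $\gamma\in(0,1]$ and all $u\in\U$. Then $u^*$ is the only optimal control, and
\[
V-\frac C{\gamma N}\leq V_N\leq J_N(u^*)\leq V+\frac CN .
\]
Moreover, every strategy with $J_N(u)\leq V_N+1/N$ satisfies $\E\int\|v-v^{u^*}\|^2dt\leq C/(\gamma^2N)$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{inv}iii), and the upper bound from Theorem \ref{comp} with $u=u^*$. For any strategy, Theorem \ref{comp} and Young's inequality give
\[
J_N(u)\geq V+\frac\gamma2\,\E|y^u-y^{u^*}|_{L^2}^2-\frac C{\gamma N}.
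\]
This proves the lower bound. It also proves the last assertion, by Lemmas \ref{stab} and \ref{inv}.
\end{proof}

\subsection{When is feedback worth $N^{-1/2}$?}\label{ties}

We now assume (H($M$)). Let $\Pi$ be the orthogonal projection of $\R^D$ whose kernel consists of the vectors that are constant on each connected component. Channels never leave their component, so $\langle M,\phi\rangle=\langle M,\Pi\phi\rangle$. Also $B\Pi=B$.

\begin{lemma}\label{noise}
Let $\phi\in C([0,T];H^1)$ be deterministic, and assume that $\Pi\phi$ is not identically zero on $[0,\tau]$, where $\tau>0$. Then $\E(\int_0^\tau\langle dM,\phi\rangle)^2\geq c/N$ for all large $N$ and all strategies.
\end{lemma}

\begin{proof}
The expectation equals
\[
\frac1N\,\E\int_0^\tau\sum_{a\neq b}\int_I(A_{ab}(v)+uB_{ab})(\phi_b-\phi_a)^2\,dm_a\,dt .
\]
A channel never jumps on $[0,T]$ with probability at least $c$, so $\E m_t\geq c\,m_0^N$ as measures. Also $A_{ab}(v)\geq c$ on the edges of the graph, and $m_0^N\to m_0$. For large $N$, the expression is therefore at least $cN^{-1}\sum\int_0^\tau\|\phi_b-\phi_a\|^2dt$, where the sum is over the edges. This sum is positive.
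\end{proof}

\begin{definition}
A signal has a \emph{deferred tie} if there are two minimizers $u^1,u^2$ of $J$ and a time $\tau>0$ such that $u^1=u^2$ a.e.\ on $[0,\tau]$ and $\Pi p^{u^1}(\tau)\neq\Pi p^{u^2}(\tau)$.
\end{definition}

\begin{theorem}\label{dichotomy}
Assume (H($Q$)), (H($0$)), (H($g$)) and (H($M$)). If $R$ has a deferred tie, then $V_N\leq V-cN^{-1/2}$ for large $N$. Otherwise $V_N=V+o(N^{-1/2})$.
\end{theorem}

\begin{proof}
Assume that there is a deferred tie. Put $\phi=p^{u^2}-p^{u^1}$ and $G=\int_0^\tau\langle dM,\phi\rangle$. We use the common control until $\tau$, then $u^2$ if $G<0$ and $u^1$ otherwise. By (\ref{path}) and the martingale property,
\[
J_N(u)=V+\E\Big[\int\langle dM,p^{u^1}\rangle+\mathbf 1_{\{G<0\}}\int\langle dM,\phi\rangle\Big]+O(1/N)=V-\tfrac12\E|G|+O(1/N).
\]
We have $|G|\leq C\Xi$. H\"older's inequality, (\ref{mom}) and Lemma \ref{noise} give
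\[
\E|G|\geq(\E G^2)^{3/2}(\E G^4)^{-1/2}\geq cN^{-1/2}.
\]

Assume now that there is no deferred tie. Let $\mathcal O$ be the compact set of minimizers of $J$. By (\ref{path}), $V_N\leq V+C/N$. For each $N$ choose a strategy with $J_N(u)\leq V_N+1/N$. By (\ref{path}) again, $\E J(u)\to V$, so the distance from $u$ to $\mathcal O$ tends to zero in probability. It remains to prove that $\E\int\langle dM,p^u\rangle=o(N^{-1/2})$.

Fix $n$ and put $s_j=jT/n$. For $j\geq1$ and $u\in\mathcal O$, the function $\Pi p^u(s_j)$ depends only on $u\mathbf 1_{[0,s_j]}$. The dependence is continuous, by Lemma \ref{reg} and compactness. By Dugundji's extension theorem there is a continuous map $F_j:\U\to H^1(I)^D$ such that $\Pi p^u(s_j)=F_j(u\mathbf 1_{[0,s_j]})$ on $\mathcal O$. Put $F_0=0$. The sum $\sum_j\langle M_{s_{j+1}}-M_{s_j},F_j(u\mathbf 1_{[0,s_j]})\rangle$ is centered, and $\int\langle dM,p^u\rangle$ differs from it by
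\[
\sum_{j<n}\int_{s_j}^{s_{j+1}}\langle M_{s_{j+1}}-M_t,\partial_tp^u\rangle\,dt+\sum_{j<n}\big\langle M_{s_{j+1}}-M_{s_j},\ \Pi p^u(s_j)-F_j(u\mathbf 1_{[0,s_j]})\big\rangle .
\]
By (\ref{mom}), the first sum and the term $j=0$ of the second have expectation $O((nN)^{-1/2})$. In each other term, the second factor is a bounded continuous function of $u$ that vanishes on $\mathcal O$. By the Cauchy-Schwarz inequality, these terms have expectation $o(N^{-1/2})$. We let $N\to\infty$ and then $n\to\infty$.
\end{proof}

\section{Application to the model in Optogenetics}\label{appli}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of a)]
For $u\in\U$ the integral in (\ref{path}) is centered, so $|J_N(u)-J(u)|\leq C/N$. For any strategy, (\ref{path}) gives $J_N(u)\geq\E J(u)-C\,\E\,\Xi-C/N\geq V-CN^{-1/2}$.
\end{proof}

\begin{proof}[Proof of b)]
Take $\psi$ as in Section \ref{recover}. Replacing $R$ by $R+\sigma\beta\psi$ replaces $J(u)$ by $J(u)-2\kappa\sigma\int\beta y^u\,dt$, up to a term that does not depend on $u$. We apply Lemma \ref{iso} with $\mathcal K=\U$, $F=J/(2\kappa\sigma)$ and $\cA$ the identity. Almost surely, the perturbed problem satisfies the assumption of Proposition \ref{rate}.
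\end{proof}

\begin{proof}[Proof of c)]
Let $(v^\circ,m^\circ)$ be the trajectory in the dark, that is for $u=0$, and let $\tilde u=\bar u\mathbf 1_{[T/2,T]}$. We look for a signal for which darkness is a strict local minimum and ties with a later stimulation.

\medskip\noindent\textbf{Step 1.} \textit{There is $r_1\in C([0,T];H^1_0)$ such that $K(u):=\int(r_1,v^u-v^\circ)\,dt$ satisfies $|K(u)|\leq C|u|_{L^1}^2$ on $\U$, and $K(\tilde u)>0$.}

For $\chi\in C_c^\infty(0,T)$ and $\varphi\in C_c^\infty(I)$, put
\[
q_t=\chi(t)\Big(\varphi-\frac{(E_\rC-v_t^\circ,\varphi)}{(E_\rC-v_t^\circ,\psi)}\,\psi\Big).
\]
By (\ref{psi}) this is well defined and $C^1$ in time, and $(E_\rC-v_t^\circ,q_t)=0$. Let $p$ solve the second equation of (\ref{adj}) for $u=0$, and define $r\in C([0,T];H_0^1)$ by
\[
2\kappa r=\partial_tq+\nu\Delta q-(m^\circ k)q+m^\circ A'(v^\circ)p .
\]
Then $(q,p)$ is the adjoint state of $u^*=0$ for the signal $v^\circ+r$. The vector $\int_Ip^\rC dx$ solves a linear equation with matrix $A$, whose source $g_L(E_L-v^\circ,q)$ is the same for all states of $D_\rC$. Its entries are therefore equal, and $\langle m^u,Bp\rangle=0$ for all $u\in\U$. By (\ref{dual}) and (\ref{rem}),
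\[
-2\kappa\int(r,v^u-v^\circ)\,dt=\int\N(v^u,m^u)\,dt=O(|u|_{L^1}^2).
\]
It is enough to find $\chi$ and $\varphi$ for which this quantity is nonzero at $u=\tilde u$, and to take $r_1=\pm r$.

Use hats for the pair $(\tilde u,0)$. Let $\zeta$ solve $\partial_t\zeta=\zeta A(v^\circ)+Z$ with $\zeta(0)=0$, where
\[
Z=m^{\tilde u}(A(v^{\tilde u})-A(v^\circ))-m^\circ A'(v^\circ)\hat v .
\]
Differentiating $\langle\zeta,p\rangle$ shows that
\[
\int\N(v^{\tilde u},m^{\tilde u})\,dt=\int(q,z)\,dt,\qquad z=\zeta\,\I(v^\circ)-(\hat mk)\hat v .
\]
The function $z$ is continuous, vanishes at $x=0$, and does not depend on $\chi$ or $\varphi$. Suppose that $\int(q,z)\,dt=0$ for all $\chi$ and $\varphi$. Then each $z_t$ is a multiple of $E_\rC-v_t^\circ$. Evaluating at $x=0$ gives $z=0$.

Now let $t=T/2+s$ with $s>0$ small. We have $\hat m^\rC=O(s)$ and $\hat m^\rC k^\rC\geq cs$, by (H($g$)). By (\ref{diff}) and the maximum principle, $\hat v=O(s^2)$ and $\hat m^\rH=O(s^3)$, uniformly in $x$. Hence $Z=O(s^4)$ and $\zeta=O(s^5)$. Lemma \ref{inv}ii) gives $\hat y\geq cs^2$, since $W=\bar us^2/2$. So $(z_t,\psi)=-(\hat m^\rC k^\rC)\hat y+O(s^5)<0$, a contradiction.

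\medskip\noindent\textbf{Step 2.} \textit{There is a signal with a deferred tie.}

Let $t_0$ be as in Lemma \ref{inv}iii). Put $r_2=-(t_0-t)_+\psi$ and $P(u)=-\int(r_2,v^u-v^\circ)\,dt$. Then $P(\tilde u)=0$, and for $u\geq u^*$,
\begin{equation}\label{mono}
P(u)-P(u^*)\geq c\int_0^{t_0}(t_0-t)W(t)\,dt\geq c\int_0^{t_0/2}(u-u^*)\,dt .
\end{equation}
For the signal $v^\circ+\lambda r_1+\lambda'r_2$, with $\lambda,\lambda'\geq0$,
\begin{equation}\label{excess}
J(u)-J(0)=\int\big(\kappa\|v^u-v^\circ\|^2+u\big)dt-2\kappa\lambda K(u)+2\kappa\lambda'P(u)\geq|u|_{L^1}-C\lambda|u|_{L^1}^2 .
\end{equation}
Choose $\lambda_0$ such that $J(\tilde u)<J(0)$ for $\lambda=\lambda_0$. This choice does not depend on $\lambda'$. For $\lambda\leq\lambda_0$, the terms of $J(u)-J(0)$ other than $2\kappa\lambda'P(u)$ are uniformly Lipschitz for the $L^1$ norm, by Lemma \ref{stab}. Compare $u$ with $u\mathbf 1_{[t_0/2,T]}$. By (\ref{mono}) we can fix $\lambda'$ so large that, for all $\lambda\in[0,\lambda_0]$, every minimizer vanishes on $[0,t_0/2]$.

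The set of $\lambda\in[0,\lambda_0]$ for which $0$ is optimal is closed, contains $0$, and does not contain $\lambda_0$. Let $\lambda_*$ be its maximum. For $\lambda\in(\lambda_*,\lambda_0]$, (\ref{excess}) shows that minimizers satisfy $\int u\,dt\geq c$. Letting $\lambda\downarrow\lambda_*$, we obtain a minimizer $u^2\neq0$ for $\lambda=\lambda_*$, besides $u^1=0$. Let $\tau\in[t_0/2,T)$ be the largest time such that $u^2=0$ a.e.\ on $[0,\tau]$.

By (\ref{first}) and (\ref{excess}), $\Phi^{u^1}\geq1$ everywhere. By (\ref{first}) and optimality, $\Phi^{u^2}\leq0$ a.e.\ on $\{u^2>0\}$, so $\Phi^{u^2}(\tau)\leq0$ by continuity. The two controls lead to the same state at time $\tau$. Hence $Bp^{u^1}(\tau)\neq Bp^{u^2}(\tau)$, and this is a deferred tie. Theorem \ref{dichotomy} and a) give $V_N^\ol-V_N\geq cN^{-1/2}$.

\medskip\noindent\textbf{Step 3.} \textit{The order $1/N$.}

Let $p$ be the adjoint state of $u^*=0$ for the signal $v^\circ+r_2$. Then $Bp$ is not identically zero. Otherwise (\ref{dual}) and (\ref{rem}) would give $P(u)=O(|u|_{L^1}^2)$, which contradicts (\ref{mono}). For any strategy, the same two formulas give
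\[
\Big|\int\langle dM,p\rangle\Big|\leq C\Big(\int\|v-v^\circ\|^2dt\Big)^{1/2}+C|u|_{L^1}+C\,\Xi^2 .
\]
We square, take expectations, and use (\ref{mom}), Lemma \ref{noise} and $|u|_{L^1}^2\leq C|u|_{L^1}$. For large $N$ and every strategy, we get
\[
\Lambda:=\E\int\big(\kappa\|v-v^\circ\|^2+u\big)dt\geq c/N .
\]
Finally let $\|R-v^\circ\|_{\mathcal R}<\delta$. By (\ref{exact}) with $u^*=0$, (\ref{rem}) and Lemma \ref{reg},
\[
J_N(u)-V\geq J_N(u)-J(0)\geq\Lambda-C\delta\,\E\big(\Xi^2+|u|_{L^1}\big)\geq(1-C\delta)\Lambda-C\delta/N .
\]
For small $\delta$ this is at least $c/(2N)$.
\end{proof}

\begin{remark}
We do not prove that $N(V_N-V)$ converges. The lower bound $c/N$ concerns $V_N-V$, not the value of feedback. Part b) perturbs the signal in time, and says nothing about almost every stationary signal.
\end{remark}

\subsection{Variants of the model}

Other opsins, several colours of light or voltage-dependent photocycles fall outside (H($Q$)). If we perturb the price of the control instead of the signal, no special structure is needed. We show this in finite dimension, which covers the space-clamped neuron.

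Let $U\subset\R^n$ be compact and convex, and let $f(x,u)=f_0(x)+\sum_{j=1}^nu_jf_j(x)$ on $\R^d$. The vector fields $f_j$ and the real functions $L,G$ are $C^2$ and bounded with their derivatives up to order two. Let $h$ be convex and continuous on $U$, and let $\ell\in C([0,T];\R^n)$. The cost is
\[
\cC=\int\big(L(X_t)+h(u_t)+\ell(t)\cdot u_t\big)dt+G(X_T).
\]
For each $\varepsilon>0$, consider any class of systems
\[
dX=f(X,u)\,dt+dM,\qquad X_0=x_0,
\]
in which $u$ is predictable with values in $U$, and $M$ is a c\`adl\`ag martingale with $M_0=0$ and $\E|M_T|^2\leq\varepsilon$. We only ask that the class contain a system for each deterministic control. The noise may depend on the state and on the control. This includes small-noise diffusions, and density-dependent Markov chains with $\varepsilon=C/N$. Let $V_\varepsilon$ be the infimum of $\E\,\cC$ over the class. Let $J$ and $V$ be the cost and its minimum for $M=0$.

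\begin{theorem}\label{general}
Let $\sigma>0$ and let $\beta$ be a Brownian motion in $\R^n$. For almost every path of $\beta$, the problem with price $\ell(t)+\sigma\beta(T+1-t)$ satisfies $|V_\varepsilon-V|\leq C\varepsilon$ for some $C$ and all $\varepsilon>0$.
\end{theorem}

\begin{proof}
Fix a deterministic control $u^*$, with trajectory $x^*$. Let $p$ solve $-\dot p=\nabla L(x^*)+D_xf(x^*,u^*)^\top p$ with $p_T=\nabla G(x^*_T)$. Given a system, let $x^u$ be the noiseless trajectory driven by the realized control. Put
\[
\eta=X-x^u,\qquad\Xi=\sup_t|M_t|,\qquad w_t=\int_0^t(u-u^*)\,ds,\qquad|w|_*^2=|w_T|^2+|w|_{L^2}^2 .
\]
Gronwall's lemma gives $|\eta|\leq C\Xi$. After an integration by parts, it also gives $|x^u_t-x_t^*|\leq C(|w_t|+|w|_{L^1})$. The product rule for $p\cdot\eta$ and Taylor's formula then yield
\[
\cC-J(u)=\int p\cdot dM+\sum_j\int\dot w_j\,\phi_j\cdot\eta\,dt+O(\Xi^2+\Xi|w|_*),\qquad\phi_j=Df_j(x^*)^\top p .
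\]
The functions $\phi_j$ are deterministic and Lipschitz, and the drift of $\eta$ is $O(\Xi)$. Hence
\[
\int\dot w_j\,\phi_j\cdot\eta\,dt=-\int w_j\,\phi_j\cdot dM+O(\Xi|w|_*).
\]
The stochastic integrals are centered and $\E\,\Xi^2\leq4\varepsilon$, so
\begin{equation}\label{fin}
|\E\,\cC-\E J(u)|\leq C\varepsilon+C\sqrt\varepsilon\,(\E|w|_*^2)^{1/2}.
\end{equation}
The cost $J$ with price $\ell$ is weakly lower semicontinuous on the weakly compact set of deterministic controls. We apply Lemma \ref{iso} with $F=J/\sigma$, $S=T+1$, and
\[
y^u(s)=-u(S-s)\mathbf 1_{\{s\geq1\}},\qquad\cA z(s)=\int_0^s\!\!\int_r^Sz(r')\,dr'\,dr .
\]
Then $-(\beta,y^u)=\int\beta(S-t)\cdot u_t\,dt$ and $|y^u-y^{u^*}|_\cA=|w|_*$. So, almost surely, the perturbed cost exceeds its minimum by at least $\gamma|w|_*^2$, for some minimizer $u^*$ and some $\gamma>0$. Estimate (\ref{fin}) and Young's inequality give $V_\varepsilon\geq V-C\varepsilon$. Taking $u=u^*$ in (\ref{fin}) gives $V_\varepsilon\leq V+C\varepsilon$.
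\end{proof}

\appendix

\section{Proof of Lemma \ref{reg}}\label{appA}

A contraction argument in $C([0,T]\times\bar I)$ gives a unique local solution of the deterministic model. Since $A(v)+uB$ is a generator, $m(t,x)$ is a probability vector. The equation for $m^\rC$ does not involve $x$. Let $[V_-,V_+]$ contain $0$, the range of $v_0$ and all the reversal potentials. Testing (\ref{cable}) against $(v-V_+)_+$ and $(V_--v)_+$ shows that $v$ stays in this interval. The solution is thus global, and $\partial_tm$ is bounded.

The function $\partial_tv$ solves the Dirichlet heat equation with source $\partial_tm\,\I(v)-(mk)\partial_tv$ and initial value $\nu\Delta v_0+m_0\I(v_0)\in L^2$. The energy estimate bounds it in $L^\infty L^2\cap L^2H^1$, and (\ref{cable}) then bounds $v$ in $L^\infty H^2$. So $A(v)$ is bounded in the algebra $H^2(I)$, and the equation for $m$ bounds $m$ and $\partial_tm$ in $L^\infty H^2$.

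System (\ref{adj}) is a bounded linear perturbation of $(\nu\Delta,0)$ on $H_0^1\times(H_0^1)^D$, with a source in $\mathcal R$. It has a unique mild solution, bounded in this space by $C\|v^u-R\|_{\mathcal R}$. Then $-\partial_tq-\nu\Delta q$ obeys the same bound in $L^2H_0^1$. Maximal regularity for the self-adjoint operator $\Delta$ on $H_0^1$ bounds $\partial_tq$ in $L^2H^1$ and $q$ in $L^\infty H^2$. The second equation of (\ref{adj}) bounds $p$ and $\partial_tp$ in $L^\infty H^2$.

By Ascoli's theorem, the solutions form a relatively compact subset of $C([0,T];H^1)$. The equations are affine in $u$, so they pass to the limit when $u$ converges weakly. Continuity follows from uniqueness. \qed

\section{Proof of Lemma \ref{inv}}\label{appB}

We write $(v^*,m^*)$ for the state of $u^*$.

\paragraph{Part 1. An interpolation inequality.}
Fix $t$ and put $a=|w(t)|$ and $l=a/(2\bar u)$. Since $w(0)=0$ and $|\dot w|\leq\bar u$, we have $l\leq t$. On $[t-l,t]$, the function $w$ has constant sign and $a/2\leq|w|\leq3a/2$. Hence $\int_{t-l}^t|W|\geq al^2/8$, and
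\[
l\,|W(t)|\leq\int_{t-l}^t|W|+\frac34al^2\leq7\int_0^t|W| .
\]
Therefore
\begin{equation}\label{LK}
\int_0^tw^2=w(t)W(t)-\int_0^t\dot w\,W\leq15\,\bar u\int_0^t|W| .
\end{equation}

\paragraph{Part 2. The ChR2 channels.}
We restrict vectors and matrices to $D_\rC$. Then $\dot{\hat m}=\hat m(A+uB)+\dot w\,m^*B$, and $\zeta=\hat m-w\,m^*B$ solves
\[
\dot\zeta=\zeta(A+uB)+w\,m^*(BA-AB)+w\dot w\,m^*B^2,\qquad\zeta(0)=0 .
\]
Since $m^*$ is Lipschitz, we can integrate the last two terms by parts:
\[
|\zeta(t)|\leq C\big(|W(t)|+w(t)^2\big)+C\int_0^t\big(|\zeta|+|W|+w^2\big).
\]
By Gronwall's lemma and (\ref{LK}), $\int_0^t|\zeta|\leq C\int_0^t|W|$. Put $b=m^*Bg$. This function is Lipschitz, and $b\geq c$ by (H($g$)), because $m^*_a(t)\geq e^{-Ct}m_{0,a}$. From $\dot\Gamma=wb+\zeta g$ we get
\begin{equation}\label{GW}
|\Gamma(t)-b(t)W(t)|\leq C\int_0^t|W|,\qquad\text{hence}\qquad|\Gamma|_{L^2(0,t)}\leq C|W|_{L^2(0,t)} .
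\end{equation}

\paragraph{Part 3. The cable.}
By (\ref{diff}), $|\hat m^\rH(t,x)|\leq C\int_0^t|\hat v(s,x)|\,ds$, and
\begin{equation}\label{hatv}
\partial_t\hat v=\nu\Delta\hat v+\dot\Gamma\,(E_\rC-v^*)+F,\qquad F=\hat m^\rH\I^\rH(v^*)-(m^uk)\hat v .
\end{equation}
Thus $\|F_t\|\leq C\|\hat v_t\|+C\int_0^t\|\hat v\|$. Let $Y$ solve $\partial_tY=\nu\Delta Y+\Gamma(E_\rC-v^*)$ with zero initial and boundary values. By maximal regularity, $\int_0^t\|\partial_tY\|^2\leq C\int_0^t\Gamma^2$. Since $\Gamma(0)=0$, the function $\hat v-\partial_tY$ solves the heat equation with zero data and source $F+\Gamma\,\partial_tv^*$. Hence
\[
\|\hat v_t\|\leq\|\partial_tY(t)\|+C\int_0^t\big(\|\hat v\|+|\Gamma|\big),
\]
and Gronwall's lemma gives
\begin{equation}\label{vG}
\int_0^t\big(\|\hat v\|^2+\|\hat m^\rH\|^2+\|F\|^2\big)\leq C\int_0^t\Gamma^2 .
\end{equation}
Next, $f=\hat v-\Gamma(E_\rC-v^*)$ vanishes at $t=0$ and solves $\partial_tf=\nu\Delta f+F+\Gamma\,m^*\I(v^*)$. Testing against $\varrho^2f$ gives
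\[
\int\|\varrho\,\partial_xf\|^2dt\leq C\int\big(\|f\|^2+\|F\|^2+\Gamma^2\big)dt\leq C|\Gamma|_{L^2}^2 .
\]
The same bound follows for $\varrho\,\partial_x\hat v$. With (\ref{LK}), (\ref{GW}) and (\ref{vG}), this proves i).

\paragraph{Part 4. Conclusion.}
The function $e(t)=(E_\rC-v_t^*,\psi)$ is Lipschitz, and $e\geq c$ by (\ref{psi}). Testing (\ref{hatv}) against $\psi$ and integrating by parts in time, we get
\[
|\hat y(t)-e(t)\Gamma(t)|\leq C\int_0^t\big(|\Gamma|+\|\hat v\|+\|F\|\big).
\]
By (\ref{GW}) and (\ref{vG}), ii) holds with $\theta=eb$. It implies $W(t)^2\leq C\hat y(t)^2+C\int_0^tW^2$, so $|W|_{L^2}\leq C|\hat y|_{L^2}$ by Gronwall's lemma. If $u\geq u^*$, then $W$ is nonnegative and nondecreasing, and ii) gives $\hat y(t)\geq(c-Ct)W(t)$. This proves iii). \qed

\begin{thebibliography}{99}
\bibitem{Austin} T.~D. Austin. The emergence of the deterministic Hodgkin-Huxley equations as a limit from the underlying stochastic ion-channel mechanism. \textit{Ann. Appl. Probab.} 18, 2008.
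\bibitem{BT} E. Bandini and M. Thieullen. Optimal control of infinite-dimensional piecewise deterministic Markov processes: a BSDE approach. Application to the control of an excitable cell membrane. arXiv:1906.02250.
\bibitem{BV} R. Beier and B. V\"ocking. Typical properties of winners and losers in discrete optimization. \textit{SIAM J. Comput.} 35, 2006.
\bibitem{Boyden} E.~S. Boyden, F. Zhang, E. Bamberg, G. Nagel and K. Deisseroth. Millisecond-timescale, genetically targeted optical control of neural activity. \textit{Nat. Neurosci.} 8, 2005.
\bibitem{BR} E. Buckwar and M.~G. Riedler. An exact stochastic hybrid model of excitable membranes including spatio-temporal evolution. \textit{J. Math. Biol.} 63, 2011.
\bibitem{CJMS} P. Cardaliaguet, J. Jackson, N. Mimikos-Stamatopoulos and P.~E. Souganidis. Sharp convergence rates for mean field control in the region of strong regularity. arXiv:2312.11373.
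\bibitem{Cecchin} A. Cecchin. Finite state $N$-agent and mean field control problems. \textit{ESAIM Control Optim. Calc. Var.} 27, 2021.
\bibitem{CIL} M.~G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \textit{Bull. Amer. Math. Soc.} 27, 1992.
\bibitem{DW} A. Dom\'inguez Corella and G. Wachsmuth. Stability and genericity of bang-bang controls in affine problems. arXiv:2307.05418.
\bibitem{Fleming} W.~H. Fleming. Stochastic control for small noise intensities. \textit{SIAM J. Control} 9, 1971.
\bibitem{FS} W.~H. Fleming and P.~E. Souganidis. Asymptotic series and the method of vanishing viscosity. \textit{Indiana Univ. Math. J.} 35, 1986.
\bibitem{GGL} N. Gast, B. Gaujal and J.-Y. Le Boudec. Mean field for Markov decision processes: from discrete to continuous optimization. \textit{IEEE Trans. Automat. Control} 57, 2012.
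\bibitem{Goh} B.~S. Goh. Necessary conditions for singular extremals involving multiple control variables. \textit{SIAM J. Control} 4, 1966.
\bibitem{HSY} B.~R. Hunt, T. Sauer and J.~A. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \textit{Bull. Amer. Math. Soc.} 27, 1992.
\bibitem{IDL} A. Iolov, S. Ditlevsen and A. Longtin. Stochastic optimal control of single neuron spike trains. \textit{J. Neural Eng.} 11, 2014.
\bibitem{LTY} Z. Liu, H.~V. Tran and Y. Yu. Sharp global and almost everywhere convergence rates for periodic homogenization of viscous quadratic Hamilton-Jacobi equations. arXiv:2604.19948.
\bibitem{Munoz} S. Munoz. The optimal rate of convergence in mean field control via recoupled shadow flows. arXiv:2607.11062.
\bibitem{Nikolic} K. Nikolic, N. Grossman, M.~S. Grubb, J. Burrone, C. Toumazou and P. Degenaar. Photocycles of Channelrhodopsin-2. \textit{Photochem. Photobiol.} 85, 2009.
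\bibitem{RTT} V. Renault, M. Thieullen and E. Tr\'elat. Optimal control of infinite-dimensional piecewise deterministic Markov processes and application to the control of neuronal dynamics via Optogenetics. arXiv:1607.05574.
\bibitem{RTW} M.~G. Riedler, M. Thieullen and G. Wainrib. Limit theorems for infinite-dimensional piecewise deterministic Markov processes. Applications to stochastic excitable membrane models. \textit{Electron. J. Probab.} 17, 2012.
\bibitem{Stegall} C. Stegall. Optimization of functions on certain subsets of Banach spaces. \textit{Math. Ann.} 236, 1978.
\end{thebibliography}

\end{document}
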